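\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\ket}[1]{\vert#1\rangle}
\newcommand{\bra}[1]{\langle#1\vert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dg}{^\dagger}
\newcommand{\runin}[1]{\par\medskip\noindent\textbf{#1}\ }
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{protocol}[theorem]{Protocol}

\begin{document}

\title{Reversal of a spin chain at and near the entanglement-capacity limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bapat, Schoute, Gorshkov, and Childs reversed a chain of $N$ spins with normalized nearest-neighbor interactions in time about $\pi N/4\approx0.785N$.
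They proved a lower bound of about $N/\alpha\approx0.523N$, where $\alpha$ is the entanglement capacity of the Ising interaction, and asked whether it can be saturated.
Their bound allows ancillas and local operations and classical communication.
In that model we give an exact reversal protocol with expected time $0.609N$, which reduces the gap from a factor $1.502$ to $1.165$.
If each site has a separate spin for each of its two bonds, the bound is saturated asymptotically.
Both protocols use $O(\log N)$ ancillas per site.
We then prove that saturation is impossible without a growing memory: if the central site has bounded dimension, reversal takes time at least $(1/\alpha+c)N-O(1)$ for some constant $c>0$.
In particular, this raises the leading constant of the lower bound for a bare spin chain.
\end{abstract}

\maketitle

A quantum processor with short-range couplings spends much of its time moving data.
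A basic instance is \emph{state reversal}, the unitary $\mathrm R$ that carries the state of spin $k$ to spin $N+1-k$ for every $k$ in a chain of $N$ spins.
Reversal sends as much information through the middle of the chain as any permutation does, and it serves as a subroutine for general qubit routing~\cite{Routing21}.

Engineered hopping chains implement reversal up to state-dependent phases~\cite{Albanese}, and pulsed Ising chains implement it exactly~\cite{Raussendorf,Fitzsimons}.
Bapat, Schoute, Gorshkov, and Childs~\cite{BSGC} found a time-independent Hamiltonian that does so in time $t_N=\pi N/4+O(1)$.
They also showed that every protocol needs time $N/\alpha-O(1)$, even with ancillas and local operations and classical communication (LOCC).
Here
\begin{equation}\label{eq:alpha}
\alpha=\frac{1}{\ln2}\max_{u>0}\frac{2u}{\cosh u}\approx1.9123
\end{equation}
is the entanglement capacity of $\sigma_x\otimes\sigma_x$~\cite{Dur,BHLS,CLVV}.
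The two constants differ by the factor $\pi\alpha/4\approx1.502$, and Ref.~\cite{BSGC} asks whether the lower bound can be saturated.

Later work has treated routing on general graphs~\cite{Routing22}, with teleportation~\cite{Teleport}, and through vertex bottlenecks~\cite{Bottleneck}.
Entanglement flow through a mediator was studied earlier in Ref.~\cite{Cubitt}.
Working with Majorana modes, Ran~\cite{Ran} recently obtained a speed limit for entanglement across an interface that kicked Ising chains saturate.
To our knowledge, $\pi/4$ and $1/\alpha$ have remained the best constants for general reversal protocols.

In this work, we improve both constants and answer the question of saturation.
On the upper side, we use the ancillas and LOCC that the lower bound permits to reverse the chain in time $0.609N$, or in time $(1/\alpha+\epsilon)N$ when each bond has its own pair of spins.
On the lower side, we show that $1/\alpha$ can be replaced by a strictly larger constant whenever the central site has bounded dimension.
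This includes the ancilla-free setting of the protocol in Ref.~\cite{BSGC}, and it needs no free-fermion assumption.

We first fix the model.
Each site holds a spin and finitely many ancillas, which start in a product state.
Up to local unitaries and on-site terms, the interaction on each bond is
\begin{equation}\label{eq:norm}
K=\sum_{j\in\{x,y,z\}}\mu_j\,\sigma_j\otimes\sigma_j,\qquad\sum_j|\mu_j|\le1,
\end{equation}
as in Ref.~\cite{BSGC}.
A protocol is a finite sequence of steps of two kinds.
One is evolution under such a Hamiltonian, which may depend piecewise continuously on time.
The other is an instantaneous on-site operation, possibly a measurement whose outcome is broadcast and controls later steps.
The running time is the total evolution time.
Unless stated otherwise, a single spin carries both bonds of its site.
In a \emph{two-port} chain, each site has one spin for each bond.
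The lower bound of Ref.~\cite{BSGC} applies to both kinds of chain.
It also applies to the expected running time, because LOCC does not increase entanglement entropy on average.

Our protocol creates Bell pairs and teleports the data.
The difficulty is that the known method for reaching the rate $\alpha$ on a bond needs exclusive use of its two spins.
Alternating between even and odd bonds would take time $2N/\alpha>t_N$.
We therefore run almost all bonds at once, on long segments of the chain.
On a segment, let
\begin{equation}
\ket{\theta}=\exp\Bigl(-i\theta\sum_k\sigma_x^k\sigma_x^{k+1}\Bigr)\ket{0\cdots0},
\end{equation}
and let $h(\theta)$ be the binary entropy of $\sin^2\theta$.
For $\theta=\pi/4$ this is a cluster state, from which measurements extract one end-to-end Bell pair~\cite{Briegel}.
But $h$ grows slowly near $0$ and near $\pi/4$, so it pays to evolve only from $\theta_0=0.06$ to $\theta_1=0.45$.
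The \emph{segment subroutine} does this for a block of $m$ copies:
\begin{enumerate}
\item[(i)] Generate about $mh(\theta_0)$ Bell pairs per bond at rate $\alpha$, first on the odd bonds and then on the even bonds.
\item[(ii)] Consume them to prepare $\ket{\theta_0}^{\otimes m}$ in the ancillas.
\item[(iii)] Swap each copy into the spins in turn and evolve it to $\ket{\theta_1}$.
\item[(iv)] Distill about $mh(\theta_1)$ Bell pairs between the end sites.
\end{enumerate}
We show below how to make the output exact, apart from a rare failure that is announced.

Call a sequence of Bell pairs joined end to end from site $1$ to site $N$ a \emph{lane}, and call the sites that hold them its \emph{nodes}.
One Bell pair on every bond can be made \emph{directly} in time $\pi/2$, by evolving $\ket{00}$ under $\sigma_x\otimes\sigma_x$ for time $\pi/4$ on the odd and then the even bonds.

\begin{protocol}\label{prot:main}
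Fix integers $D$ and $M$.
Move the data into ancillas, and directly make a reserve of $2D$ Bell pairs on every bond.
Then repeat the following round $\lceil N/(DM)\rceil$ times.
\begin{enumerate}
\item Directly make $M$ Bell pairs on every bond.
\item For $j=0,\dots,D-1$, switch off the bonds $(k,k+1)$ with $k\equiv j\pmod D$.
On all resulting segments in parallel, use the subroutine to make $M$ end-to-end Bell pairs.
With the pairs from step 1 on the idle bonds, these form $M$ lanes.
\item If any segment announced failure, discard these lanes and make $DM$ lanes directly.
\item Teleport up to $DM$ further data qubits to ancillas at their destinations, one per lane.
Each qubit enters and leaves its lane at the nearest nodes on or to the left of its source and destination, using the reserve for these short trips.
\end{enumerate}
Finally, move the data back into the spins.
\end{protocol}

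\begin{theorem}\label{thm:upper}
For a suitable constant $D$, a suitable $M=\Theta(\log N)$, and all large $N$, Protocol~\ref{prot:main} implements $\mathrm R$, or any other permutation of the spins, exactly.
It uses $O(\log N)$ ancilla qubits per site.
Its running time is at most $0.609N$, both in expectation and with probability at least $1-1/N$.
On a two-port chain, a variant of the protocol achieves the same with $0.609$ replaced by $1/\alpha+\epsilon$, for any fixed $\epsilon>0$.
\end{theorem}

\runin{Proof and analysis of the protocol.}
We use three known asymptotic results, each of which holds with fidelity tending to one.
\begin{enumerate}
\item[(a)] With ancillas and LOCC, $\sigma_x\otimes\sigma_x$ generates Bell pairs from a product state at any rate below $\alpha$~\cite{Dur,BHLS,CLVV}.
\item[(b)] A subsystem $X$ of many copies of a pure state can be compressed to any rate above its entropy $S(X)$, preserving its entanglement with the rest~\cite{Schumacher}.
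\item[(c)] From many copies of a pure state shared by $A$, $B$, and finitely many helpers, LOCC yields Bell pairs between $A$ and $B$ at any rate below $\min_TS(AT)$, where $T$ ranges over sets of helpers.
This is the entanglement-of-assistance theorem~\cite{SVW,HOW}.
\end{enumerate}
The subroutine is a many-party version of the cycle of dilution, evolution, and concentration that underlies (a).

Say that a segment \emph{has cost} $\tau$ if the following holds for every $\tau'>\tau$ and all large $M$.
In time $\tau'M$, with $O(M)$ ancillas per site, the segment either produces $M$ exact Bell pairs between its end sites or announces failure, and it fails with probability $e^{-\Omega(M)}$.
Our first lemma reduces this to approximate generation.

\begin{lemma}\label{lem:herald}
Suppose that for all $\tau'>\tau$ and $\eta>0$ there are arbitrarily large $n$ for which a segment can produce $n$ end-to-end Bell pairs with fidelity $1-\eta$ in time $\tau'n$.
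Then the segment has cost $\tau$.
\end{lemma}
\begin{proof}
Run such a procedure, recording all outcomes and measuring every discarded system and every inner site.
On each branch, the end sites share a known pure state with Schmidt weights $\lambda_1\ge\lambda_2\ge\cdots$.
Its fidelity $F$ with the target has mean at least $1-\eta$.

This state has overlap $\sqrt F$ with a tensor product of $n$ Bell pairs and some other pure state.
The ordered Schmidt weights $\nu_i$ of that product are at most $2^{-n}$, and von Neumann's trace inequality gives
\begin{equation}
\sum_i(\sqrt{\lambda_i}-\sqrt{\nu_i})^2\le2(1-F).
\end{equation}
Each $\lambda_i>2^{2-n}$ contributes at least $\lambda_i/4$ to the sum, so these weights add up to some $\omega\le8(1-F)$.

If $\omega>1/2$, announce failure.
Otherwise, measure at one end whether the Schmidt index belongs to these weights, and announce failure if it does.
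On success, all Schmidt weights are at most $2^{3-n}$, so they are majorized by the uniform distribution on $2^{n-3}$ points.
By Nielsen's theorem~\cite{Nielsen}, LOCC then yields $n-3$ exact Bell pairs with certainty.
A branch fails with probability at most $2\omega$, so the overall failure probability is at most $16\eta$.

Now fix $n$ and $\eta$, and repeat the procedure independently $\lceil M/((1-17\eta)(n-3))\rceil$ times, reusing the workspace.
By Hoeffding's inequality we obtain $M$ pairs except with probability $e^{-\Omega(M)}$.
The time per pair can be made arbitrarily close to $\tau$.
\end{proof}

By (a), a single bond has cost $1/\alpha$.
Longer segments cost only a little more.

\begin{lemma}\label{lem:segment}
Every segment has cost
\begin{equation}\label{eq:tau}
\tau=\frac{\theta_1-\theta_0+2h(\theta_0)/\alpha}{h(\theta_1)}<0.6088.
\end{equation}
\end{lemma}
\begin{proof}
The gates that define $\ket\theta$ commute, and only one of them crosses a given bond.
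Acting first, it creates $\cos\theta\ket{00}-i\sin\theta\ket{11}$.
Hence the entropy across every bond is $h(\theta)$.

For step (ii), the first site prepares $\ket{\theta_0}^{\otimes m}$ locally.
Each site in turn keeps its own share, compresses the shares of all later sites, and teleports them to its right neighbor.
By (b), this consumes $mh(\theta_0)+o(m)$ pairs per bond.
By (a), step (i) supplies them in time $2mh(\theta_0)/\alpha+o(m)$.
Step (iii) takes time $m(\theta_1-\theta_0)$.

For step (iv), let $X$ be any set of sites that contains the first site but not the last.
There is a bond with $k\in X$ and $k+1\notin X$.
Measuring $\sigma_x$ on all other spins of $\ket{\theta_1}$ leaves these two in the state $\cos\theta_1\ket{00}-i\sin\theta_1\ket{11}$, up to single-spin rotations.
Local measurements do not increase entanglement on average, so $S(X)\ge h(\theta_1)$.
By (c), we obtain $mh(\theta_1)-o(m)$ pairs.

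For a fixed segment the total error vanishes as $m\to\infty$, so Lemma~\ref{lem:herald} applies.
The numerical bound follows from $h(0.06)<0.03438$, $h(0.45)>0.69978$, and $\alpha>1.912$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The data is only ever teleported through exact Bell pairs, so the output is exact.
A short trip crosses the bond $(k,k+1)$ only if its source or destination lies in $\{k+1,\dots,k+D-1\}$, so the reserve suffices.
Each site holds $O(DM)$ qubits at any time.

Choose $\tau'>\tau$ and $D$ with $\tau'+\pi/(2D)<0.609$.
If no segment fails, the running time is at most
\begin{equation}
\pi D+(N+DM)\Bigl(\tau'+\frac{\pi}{2D}\Bigr).
\end{equation}
Segments have at most $D$ sites, so we can choose $M=\Theta(\log N)$ such that each run of a segment fails with probability at most $N^{-3}$.
For large $N$ there are at most $N^2$ runs.
Thus failures occur with probability at most $1/N$, and they add time $O(N)$ when they do.
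They contribute $O(1)$ to the expected time.

On a two-port chain, distinct bonds act on distinct spins.
Replace steps 1 and 2 by running every bond as its own segment of cost $1/\alpha$, all in parallel.
This gives $DM$ lanes in time $(1/\alpha+\epsilon/2)DM$, and the rest of the argument is unchanged.
\end{proof}

\runin{Time lower bound.}
We now show that the rate $\alpha$ cannot be sustained through a site of bounded dimension.

\begin{theorem}\label{thm:lower}
For every $d\ge2$ there is a constant $\alpha_d<\alpha$ with the following property.
If site $\lceil N/2\rceil$, including its ancillas, has dimension at most $d$, then every protocol for $\mathrm R$ has expected running time at least $N/\alpha_d-O(1)$ on some input.
This holds with one or two ports, with LOCC, and with arbitrary finite ancillas at all other sites.
\end{theorem}

A better bound on the instantaneous entropy rate cannot prove this, because for a suitable $\theta$ the state $\ket\theta$ gains entropy at rate $\alpha$ across all bonds at once.
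Instead, we find a bounded quantity that must decrease steadily while both bonds of the central site run near capacity.

From here on entropies are in nats.
Let $\bar\alpha=\alpha\ln2$, and let $u_*\approx1.2$ be the unique maximizer in Eq.~\eqref{eq:alpha}, which satisfies $u_*\tanh u_*=1$.
Let $\C$ be the central site, and let $\A$ and $\B$ be everything to its left and right.
For a pure state $\psi$ of $\A\C\B$, define
\begin{equation}\label{eq:z}
z=\bra\psi\rho_\A^{-i\beta}\otimes\rho_\B^{i\beta}\ket\psi,\qquad\beta=\frac1{\sqrt{2(d-1)}},
\end{equation}
with powers taken on the supports.
By the Schmidt decomposition,
\begin{equation}\label{eq:z2}
z=\tr\bigl(\rho_\A^{-i\beta}\rho_{\A\C}^{1+i\beta}\bigr)=\tr\bigl(\rho_\B^{i\beta}\rho_{\C\B}^{1-i\beta}\bigr),
\end{equation}
so $z$ is a Petz quasi-entropy~\cite{Petz} of complex order.
It is invariant under local unitaries and satisfies $|z|\le1$.
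It is continuous in $\psi$, because the maps $\psi\mapsto\rho_\A^{i\beta}\psi$ and $\psi\mapsto\rho_\B^{i\beta}\psi$ act on Schmidt coefficients by the continuous function $s\mapsto s^{1+2i\beta}$, which vanishes at $0$.

We need three lemmas.
The first is where the dimension of $\C$ matters.

\begin{lemma}\label{lem:half}
If $\dim\C\le d$ and $\rho_\A,\rho_\B$ are invertible, then $\re z\ge1/2$.
\end{lemma}
\begin{proof}
Let $\xi$ be the outcome of measuring $\ln\rho_\B-\ln\rho_\A$ on $\psi$, so that $z=\mathbb E\,e^{i\beta\xi}$.
Averaging $\rho_{\A\C}$ over the generalized Pauli operators on $\C$ shows that $\rho_{\A\C}\le d\,\rho_\A\otimes I$.
Therefore
\begin{equation}
\mathbb E\,e^{\xi}=\tr\bigl(\rho_{\A\C}\cdot\rho_{\A\C}^{1/2}\rho_\A^{-1}\rho_{\A\C}^{1/2}\bigr)\le d.
\end{equation}
Likewise $\mathbb E\,e^{-\xi}\le d$.
Hence $\mathbb E\,\xi^2/2\le\mathbb E\cosh\xi-1\le d-1$, and $\re z\ge1-\beta^2\,\mathbb E\,\xi^2/2\ge1/2$.
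\end{proof}

The second lemma says that a bond running near capacity changes $z$ in a universal way.

\begin{lemma}\label{lem:rigid}
Let $q=1\pm i\beta$ and $\epsilon>0$, and put
\begin{equation}\label{eq:w}
w(q)=-\frac{2q\sinh((q-1)u_*)}{\cosh(qu_*)}.
\end{equation}
There is a constant $\Lambda_0=\Lambda_0(\beta,\epsilon)$ for which the following holds in every finite dimension.
Let a pure state of $XY$, with $\rho_Y$ invertible, evolve under $a\otimes b$, where $a$ and $b$ are Hermitian and square to the identity.
Let $O$ be a fixed unitary on $X$ that commutes with $a$.
Then $S=S(\rho_X)$ and $\zeta=\tr(O\rho_X^q)$ satisfy $\dot S\le\bar\alpha$ and
\begin{equation}\label{eq:rigid}
|\dot\zeta-w(q)\zeta|\le\epsilon+\Lambda_0(\bar\alpha-\dot S).
\end{equation}
\end{lemma}

The third says that measurements cannot restore $z$ without destroying entanglement.

\begin{lemma}\label{lem:mono}
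If $\epsilon>0$ and $\Lambda\ge12+8/\epsilon$, then
\begin{equation}\label{eq:Psi}
\Psi=\Lambda(S_\A+S_\B)+\epsilon S_\C+\re z
\end{equation}
does not increase on average under any measurement with pure outcomes on one of $\A$, $\B$, $\C$.
\end{lemma}

Lemmas~\ref{lem:rigid} and~\ref{lem:mono} are proved in the appendix.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $y=\beta u_*\in(0,\pi)$.
Since $\tanh u_*=1/u_*$, Eq.~\eqref{eq:w} gives
\begin{equation}
\kappa:=-\re w(1+i\beta)=\frac{2\sin y\,(\sin y-y\cos y)}{u_*\cosh u_*\,(\cos^2y+u_*^{-2}\sin^2y)},
\end{equation}
which is positive.
Also $w(1+i\beta)+w(1-i\beta)=-2\kappa$.
Take $\epsilon=\kappa/10$ and $\Lambda=\max\{\Lambda_0,12+8/\epsilon\}$ in Eq.~\eqref{eq:Psi}.
These constants depend only on $d$.

We claim that a Hamiltonian step of duration $t$ increases $\Psi$ by at most $(2\Lambda\bar\alpha-\kappa/2)t$.
Add idle systems so that $\dim\A=\dim\B\ge d$.
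The vectors for which one of $\rho_\A,\rho_\B,\rho_\C$ is singular then form a proper complex algebraic set, of real codimension at least two.
Almost every initial state therefore avoids this set throughout the step.
As $\Psi$ is continuous, it suffices to prove the claim for such states.

Only the two bonds at $\C$ change $\Psi$.
By Eq.~\eqref{eq:norm}, each is a convex combination of terms $a\otimes b$ as in Lemma~\ref{lem:rigid}; any unused weight can be split between $a\otimes b$ and $(-a)\otimes b$.
Time derivatives are linear in the Hamiltonian, so the conclusions of that lemma hold for each full bond.

The bond between $\C$ and $\B$ leaves $\rho_\A$ fixed.
We apply the lemma to it with $Y=\B$, $O=\rho_\A^{-i\beta}$, and $q=1+i\beta$.
For the other bond we take $Y=\A$, $O=\rho_\B^{i\beta}$, and $q=1-i\beta$.
In both cases $\zeta=z$ by Eq.~\eqref{eq:z2}.
Adding the two contributions gives
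\begin{equation}
\re\dot z\le-2\kappa\re z+2\epsilon+\Lambda(2\bar\alpha-\dot S_\A-\dot S_\B).
\end{equation}
Taking $Y=\C$ for both bonds gives $\dot S_\C\le2\bar\alpha$.
With Lemma~\ref{lem:half} and $\bar\alpha<3/2$, we find
\begin{equation}
\dot\Psi\le2\Lambda\bar\alpha-\kappa+(2+2\bar\alpha)\epsilon\le2\Lambda\bar\alpha-\kappa/2,
\end{equation}
which proves the claim.

Refine every on-site operation into a measurement with pure outcomes.
The claim and Lemma~\ref{lem:mono}, summed over the steps, show that the running time $T$ obeys
\begin{equation}\label{eq:total}
\mathbb E\,\Psi_{\rm final}-\Psi_{\rm initial}\le(2\Lambda\bar\alpha-\kappa/2)\,\mathbb E\,T.
\end{equation}

As in Ref.~\cite{BSGC}, let each input spin form a Bell pair with a reference qubit.
Assign the references of spins $1,\dots,\lceil N/2\rceil$ to $\A$ and the others to $\B$.
Initially $S_\A+S_\B=S_\C=\ln2$.
After reversal, on every branch, $2\lceil N/2\rceil-1$ Bell pairs have exactly one end in $\A$, and $2\lfloor N/2\rfloor$ have exactly one end in $\B$.
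The ancillas can only add entropy, so $S_\A+S_\B\ge(2N-1)\ln2$.
The left side of Eq.~\eqref{eq:total} is therefore at least $2\Lambda(N-1)\ln2-\epsilon\ln2-2$.
The theorem follows with
\begin{equation*}
\alpha_d=\alpha-\frac{\kappa}{4\Lambda\ln2}.\qedhere
\end{equation*}
\end{proof}

\runin{Discussion.}
For two-port chains with LOCC, Theorems~\ref{thm:upper} and~\ref{thm:lower} settle the question of saturation.
The optimal expected time is $(1+o(1))N/\alpha$, and no bounded memory per site attains it.
With one spin per site, the optimal constant lies between $1/\alpha$ and $0.609$, a ratio below $1.165$.
For a bare chain, the time-independent protocol of Ref.~\cite{BSGC} is asymptotically within a factor $\pi\alpha_2/4<\pi\alpha/4$ of optimal, even against protocols with measurements and time-dependent control.

These results have two limitations.
First, Protocol~\ref{prot:main} needs ancillas and fast feedback, which the protocol of Ref.~\cite{BSGC} does not, and its running time is random.
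Second, the proof of Lemma~\ref{lem:rigid} is a limiting argument, so we obtain no numerical value for $\alpha-\alpha_d$, and we expect this method to give only a small one.
Whether $\pi/4$ is optimal for a bare chain remains open.
So does the exact constant for one spin per site with unbounded memory.

\appendix
\section*{Appendix}

\runin{Bonds running near capacity.}
Here we prove Lemma~\ref{lem:rigid}.
The first step keeps track of the slack in the capacity bound of Ref.~\cite{CLVV}.

\begin{proof}[Proof of Lemma~\ref{lem:rigid}]
Work in Schmidt bases, with $\rho=\rho_X=\mathrm{diag}(\lambda_j)$ and $B=b^{T}$.
The state is the matrix $\sqrt\rho$, and its velocity is $V=-ia\sqrt\rho B$.
Thus $\norm V_2=1$ and $\dot\rho=V\sqrt\rho+\sqrt\rho V\dg$.
Put
\begin{equation*}
m_{jk}=\frac{\lambda_j+\lambda_k}2,\quad u_{jk}=\frac12\ln\frac{\lambda_k}{\lambda_j},\quad g_{jk}=\frac{2|u_{jk}|}{\cosh u_{jk}},
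\end{equation*}
and $\tilde B_{jk}=i\,\mathrm{sgn}(u_{jk})B_{jk}$, with $\mathrm{sgn}(0)=1$.
From $\dot S=-\tr(\dot\rho\ln\rho)$ and the divided-difference formula for the derivative of a matrix function~\cite{Bhatia},
\begin{align}
\dot S&=\sum_{jk}m_{jk}g_{jk}\re(\tilde B_{jk}^*a_{jk}),\label{eq:Sdot}\\
\dot\zeta&=\sum_{jk}O_{kj}\frac{\lambda_j^q-\lambda_k^q}{\lambda_j-\lambda_k}\bigl(V_{jk}\sqrt{\lambda_k}+\sqrt{\lambda_j}V_{kj}^*\bigr).\label{eq:zdot}
\end{align}
The divided differences have modulus at most $|q|$.

We may assume that $\rho$ is invertible.
Indeed, its rank is locally constant because $\rho_Y$ is invertible, so both formulas hold with the terms $\lambda_j=\lambda_k=0$ omitted.
Extend $B$ by the identity on the kernel of $\rho$, replace the zero eigenvalues by $\eta$, and renormalize.
Both sums return to their original values as $\eta\to0$.

By Cauchy--Schwarz, $|\dot\zeta-w\zeta|\le2|q|+|w|$, where $w=w(q)$.
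Since $a^2=B^2=I$, we have $\sum m_{jk}|a_{jk}|^2=\sum m_{jk}|B_{jk}|^2=1$.
Hence Eq.~\eqref{eq:Sdot} gives
\begin{multline}\label{eq:slack}
\bar\alpha-\dot S=\frac12\sum_{jk}m_{jk}\Bigl[g_{jk}|a_{jk}-\tilde B_{jk}|^2\\
+(\bar\alpha-g_{jk})\bigl(|a_{jk}|^2+|B_{jk}|^2\bigr)\Bigr]\ge0.
\end{multline}
It suffices to show that $\dot\zeta-w\zeta\to0$ along every sequence of instances, of arbitrary dimensions, with $\dot S\to\bar\alpha$.
For then there is a $\delta>0$ such that $\bar\alpha-\dot S\le\delta$ implies $|\dot\zeta-w\zeta|\le\epsilon$, and we can take $\Lambda_0=(2|q|+|w|)/\delta$.

Fix such a sequence.
Outside any neighborhood of $\pm u_*$, the function $\bar\alpha-2|u|/\cosh u$ is bounded away from zero.
So Eq.~\eqref{eq:slack} implies
\begin{align}
\sum_{jk}m_{jk}|f(u_{jk})a_{jk}|^2&\to0,\label{eq:conc}\\
\sum_{jk}m_{jk}|a_{jk}-\tilde B_{jk}|^2&\to0,\label{eq:align}
\end{align}
for every bounded function $f$ that is continuous and zero at $\pm u_*$.
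Write $P\approx Q$ if $\norm{P-Q}_2\to0$.
This relation survives taking adjoints and multiplying on either side by operators of bounded norm.

\emph{A ladder operator.}
Define $\ell$ by
\begin{equation}
\ell_{jk}=\frac12\Bigl(1+\sin\frac{\pi u_{jk}}{2u_*}\Bigr)a_{jk}.
\end{equation}
Then $a=\ell+\ell\dg$.
Also $\norm\ell\le1$, because $\ell$ combines $a$ and two unitary conjugates of $a$ with coefficients of modulus $\frac12,\frac14,\frac14$.
Let $r=e^{-u_*}$.
For each fixed $p$ with $\re p=1/2$,
\begin{equation}\label{eq:ladder}
\rho^p\ell\approx r^{2p}\ell\rho^p,\qquad\rho^p\ell\dg\approx r^{-2p}\ell\dg\rho^p.
\end{equation}
To see the first relation, note that $|\lambda_j^p-r^{2p}\lambda_k^p|/\sqrt{m_{jk}}$ is a bounded continuous function of $u_{jk}$ that vanishes at $u_*$.
The prefactor in $\ell_{jk}$ vanishes at $-u_*$, so Eq.~\eqref{eq:conc} applies.
The second relation is the adjoint of the first at $p^*$.

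Applying Eq.~\eqref{eq:ladder} to $[\rho^p,(\ell+\ell\dg)^2]=0$ gives
\begin{equation}
\bigl[(r^{4p}-1)\ell^2+(r^{-4p}-1)(\ell\dg)^2\bigr]\sqrt\rho\approx0.
\end{equation}
We can choose $p$ so that $r^{4p}$ equals either $r^2$ or $-r^2$.
The two resulting relations are linearly independent, so
\begin{equation}\label{eq:nil}
\ell^2\sqrt\rho\approx0,\qquad(\ell\dg)^2\sqrt\rho\approx0.
\end{equation}

\emph{The velocity.}
Use Eq.~\eqref{eq:align}, and Eq.~\eqref{eq:conc} with $f(u)=\mathrm{sgn}(u)-\sin(\pi u/2u_*)$, to get
\begin{equation}
-i\sqrt\rho B\approx\sqrt\rho(\ell\dg-\ell)\approx(r^{-1}\ell\dg-r\ell)\sqrt\rho.
\end{equation}
Multiplying by $a$ and using Eq.~\eqref{eq:nil} yields
\begin{equation}\label{eq:V}
V\approx W\sqrt\rho,\qquad W=r^{-1}\ell\ell\dg-r\ell\dg\ell.
\end{equation}
By Eq.~\eqref{eq:ladder}, $\rho^pW\approx W\rho^p$ whenever $\re p=1/2$.
Hence, for every fixed real $t$,
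\begin{equation}
\rho^{it}V\rho^{-it}\approx\rho^{1/2+it}W\rho^{-it}\approx V.
\end{equation}
So under the probability distribution $|V_{jk}|^2$, the characteristic function of $u_{jk}$ tends pointwise to $1$.
By L\'evy's continuity theorem, $u_{jk}\to0$ in probability.

The divided difference in Eq.~\eqref{eq:zdot} equals $\lambda_j^{q-1}(1-e^{2qu_{jk}})/(1-e^{2u_{jk}})$.
The last quotient is bounded and tends to $q$ as $u_{jk}\to0$.
By Cauchy--Schwarz, with $\norm{O\sqrt\rho}_2=\norm{\sqrt\rho O}_2=1$,
\begin{equation}\label{eq:zdot2}
\dot\zeta=q\tr\bigl[O\rho^{q-1}(V\sqrt\rho+\sqrt\rho V\dg)\bigr]+o(1).
\end{equation}

\emph{The traces.}
Any relation $\approx$ may be used inside a trace that contains one further factor $\rho^p$ with $\re p=1/2$, at a cost $o(1)$.
Note that $\rho^q=\rho^{q-1/2}\rho^{1/2}$ is a product of two such factors.
Put $\zeta_0=\tr(O\ell\dg\ell\rho^q)$ and $\zeta_1=\tr(O\ell\ell\dg\rho^q)$.
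Then Eqs.~\eqref{eq:nil}, \eqref{eq:V}, and~\eqref{eq:zdot2} give
\begin{equation}
\zeta=\zeta_0+\zeta_1+o(1),\quad\dot\zeta=2q(r^{-1}\zeta_1-r\zeta_0)+o(1).
\end{equation}
Since $O$ commutes with $a$, we have $\tr(Oa\rho^q\ell\dg)=\tr(O\rho^q\ell\dg a)$.
By Eqs.~\eqref{eq:ladder} and~\eqref{eq:nil}, the left side is $r^{-2q}\zeta_1+o(1)$ and the right side is $\zeta_0+o(1)$.
Therefore
\begin{equation*}
\dot\zeta=2q\,\frac{r^{2q-1}-r}{1+r^{2q}}\,\zeta+o(1)=w\zeta+o(1).\qedhere
\end{equation*}
\end{proof}

\runin{Monotonicity under local measurements.}
Here we prove Lemma~\ref{lem:mono}, by showing that the concavity of the entropies outweighs the curvature of $z$.

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
A measurement on one party leaves the joint state $\rho$ of the other two unchanged on average.
By Eqs.~\eqref{eq:z} and~\eqref{eq:z2}, $\Psi$ is a function of $\rho$, in which the entropy of the measured party is $S(\rho)$.
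It suffices to show that this function is concave.
By continuity we may take $\rho$ invertible.
Primes denote derivatives along a line $\rho+s\rho'$.

Let $\sigma$ be $\rho$ or one of its marginals.
Define $m_{jk}$ and $u_{jk}$ from its eigenvalues $\lambda_j$ as above, and put
\begin{equation}
\norm{P}_\sigma^2=\tfrac12\tr\sigma(P\dg P+PP\dg)=\sum_{jk}m_{jk}|P_{jk}|^2.
\end{equation}
The logarithmic mean is at most the arithmetic mean, so
\begin{equation}
\gamma:=-S(\sigma)''=\sum_{jk}\frac{\ln\lambda_j-\ln\lambda_k}{\lambda_j-\lambda_k}|\sigma'_{jk}|^2\ge\sum_{jk}\frac{|\sigma'_{jk}|^2}{m_{jk}}.
\end{equation}
Recall that $\beta<1$.
The divided differences of $x^{\pm i\beta}$ have modulus $|\sin\beta u_{jk}|/(m_{jk}|\tanh u_{jk}|)\le2/m_{jk}$, and those of $x^{1\pm i\beta}$ have modulus at most $2$.
Hence, for every operator $P$,
\begin{equation}\label{eq:first}
\begin{gathered}
\norm{(\sigma^{\pm i\beta})'}_\sigma\le2\sqrt\gamma,\qquad|\tr P\sigma'|\le\sqrt\gamma\,\norm P_\sigma,\\
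|\tr P(\sigma^{1\pm i\beta})'|\le2\sqrt\gamma\,\norm P_\sigma.
\end{gathered}
\end{equation}

For second derivatives, let $G_t=(\sigma+t)^{-1}$ and $Q_t=2G_t\sigma'G_t\sigma'G_t\ge0$.
Then
\begin{equation}\label{eq:second}
(\sigma^p)''=-\frac{\sin\pi p}{\pi}\int_0^\infty t^pQ_t\,dt\qquad(-1<\re p<2).
\end{equation}
For $\re p<0$ this follows by differentiating $\sigma^p=-\frac{\sin\pi p}\pi\int_0^\infty t^pG_t\,dt$ twice, and it extends to the whole strip by analyticity.
Its derivative at $p=1$ gives $\int t\tr Q_t\,dt=\gamma$.
Moreover, $\int\tr[(\sigma+t)Q_t]\,dt=2\int\tr(G_t\sigma'G_t\sigma')\,dt=2\gamma$, so $\int\tr(\sigma Q_t)\,dt=\gamma$.
For $p=\pm i\beta$ and $p=1\pm i\beta$, the prefactor in Eq.~\eqref{eq:second} has modulus $\sinh(\pi\beta)/\pi<4$.

Write $E=\rho_\A^{-i\beta}$ and $F=\rho_\B^{i\beta}$, and let $\gamma_X=-S_X''\ge0$ for $X=\A,\B,\C$.

Suppose first that $\C$ is measured.
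Then $\rho=\rho_{\A\B}$ and $z=\tr\rho(E\otimes F)$, so
\begin{multline}
z''=2\tr\rho'(E'\otimes F+E\otimes F')\\
+\tr\rho(E''\otimes F+2E'\otimes F'+E\otimes F'').
\end{multline}
By Eq.~\eqref{eq:first}, the first line is at most $4\sqrt{\gamma_\C}(\sqrt{\gamma_\A}+\sqrt{\gamma_\B})$ in modulus.
Also
\begin{equation}
|\tr\rho(E'\otimes F')|\le2\norm{E'}_{\rho_\A}\norm{F'}_{\rho_\B}\le8\sqrt{\gamma_\A\gamma_\B}.
\end{equation}
Since $|\tr\rho(Q_t\otimes F)|\le\tr(\rho_\A Q_t)$, Eq.~\eqref{eq:second} bounds the term with $E''$ by $4\gamma_\A$.
The term with $F''$ is likewise at most $4\gamma_\B$.
Altogether,
\begin{equation}\label{eq:hess}
|z''|\le\epsilon\gamma_\C+(12+8/\epsilon)(\gamma_\A+\gamma_\B).
\end{equation}

Suppose next that $\B$ is measured; the case of $\A$ is symmetric.
Then $\rho=\rho_{\A\C}$ and $z=\tr(E\rho^q)$ with $q=1+i\beta$, so
\begin{equation}
z''=\tr[E(\rho^q)'']+2\tr[E'(\rho^q)']+\tr[E''\rho^q].
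\end{equation}
By Eq.~\eqref{eq:second}, the first term is at most $4\gamma_\B$ in modulus.
By Eq.~\eqref{eq:first}, the second is at most $8\sqrt{\gamma_\A\gamma_\B}$.
The third is at most $4\gamma_\A$, because $|\tr(Q\rho^q)|\le\tr(\rho_\A Q)$ for any $Q\ge0$ on $\A$.
So Eq.~\eqref{eq:hess} holds here too.

In every case, $\Psi''=-\Lambda(\gamma_\A+\gamma_\B)-\epsilon\gamma_\C+\re z''\le0$.
\end{proof}

\end{document}
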